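\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[text={6.5in,9.5in},centering,letterpaper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Ramanujam Spheres Bounding Po\'enaru and Mazur Manifolds via Band Moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\c{S}avk proved that the boundaries of the Ramanujam plumbed $4$-manifolds $W(n)$ bound Po\'enaru type homology balls with two $1$-handles and two $2$-handles. We give a short proof that treats all $n$ at once: $\partial W(n)$ is the $(2-\frac1n,2+\frac1n)$-surgery on a fixed connected sum of two torus links, and smoothing one crossing of this link gives the square knot. Another band move gives the unknot, so the same argument shows that every $\partial W(n)$ bounds a Mazur manifold.
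\end{abstract}
\maketitle

\section{Introduction}

In the topological category, contractible fillings of homology $3$-spheres always exist, by Freedman \cite{Fre82}. In the smooth category, where we work throughout, their existence is the subject of an old question. All homology is taken with integer coefficients.

\begin{problem}[Problem 4.2, \cite{Kir78}]
Determine the homology $3$-spheres that bound contractible $4$-manifolds or homology $4$-balls.
\end{problem}

Many of the classical examples are Brieskorn spheres, such as those of Akbulut and Kirby \cite{AK79} and Casson and Harer \cite{CH81}. They bound \emph{Mazur manifolds} \cite{Maz61}, that is, contractible $4$-manifolds with one handle of each index $0$, $1$ and $2$. More generally, following \cite{Poe60, Sav20}, a homology ball is of \emph{Po\'enaru type} if it is the union of a ribbon disk exterior and one $2$-handle.

\c{S}avk \cite{Sav20} used such balls to fill a family of plumbed homology spheres whose first member is the boundary of Ramanujam's contractible surface \cite{Ram71}. The plumbing $W(n)$ is shown in Figure~\ref{fig:graph}. Its graph consists of a path $a,b,c$ with weights $-1,-3,-1$ and the following branches:
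\begin{itemize}
\item at $a$, two leaves $x$ and $y$ of weights $-2$ and $-3$;
\item at $b$, a chain of $n-1$ vertices of weight $-2$;
\item at $c$, a leaf of weight $-2$ and a chain $(-2,-2,-2,-n-1)$, whose first vertex we call $d$.
\end{itemize}
We take these weights from the numerical description of $W(n)$ by Aguilar Aguilar and \c{S}avk \cite[Section~2.4]{AS22}, rather than from the picture in \cite{Sav20}; see Remark~\ref{rem:graph}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.35cm,y=0.85cm,font=\small]
\draw (0,0)--(7,0) (1,0)--(1,1) (3,0)--(3,1) (2,0)--(2,1.3) (2,1.9)--(2,2.2);
\draw[dotted,thick] (2,1.35)--(2,1.85);
\foreach \p in {0,...,7} \fill (\p,0) circle (2pt);
\foreach \p in {1,2,3} {\fill (\p,1) circle (2pt); \node[right] at (\p,1) {$-2$};}
\fill (2,2.2) circle (2pt);
\node[right] at (2,2.2) {$-2$};
\node[above] at (2,2.4) {$n-1$ vertices};
\foreach \p/\w in {0/-3,1/-1,2/-3,3/-1,4/-2,5/-2,6/-2,7/{-n-1}} \node[below] at (\p,-0.05) {$\w$};
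\foreach \p/\w in {0/y,1/a,2/b,3/c,4/d} \node[above left] at (\p,0) {$\w$};
\node[left] at (1,1) {$x$};
\end{tikzpicture}
\caption{The plumbing graph of $W(n)$.}
\label{fig:graph}
\end{figure}

Our first purpose is a simpler proof of the main theorem of \cite{Sav20}.

\begin{theorem}[\c{S}avk, {\cite[Theorem 1.5]{Sav20}}]
\label{main}
For every $n\geq1$, the manifold $\partial W(n)$ is a homology sphere. It bounds a Po\'enaru type homology ball, built on the square knot, that has one $0$-handle, two $1$-handles and two $2$-handles.
\end{theorem}

The original proof, which is the only one we know, adds a well-chosen curve to the surgery diagram of $\partial W(1)$ and follows a sequence of diagrams until the square knot appears. It then reaches the other values of $n$ by iterating a trick of Akbulut and Larson \cite{AL18}. The determinant of the plumbing is a separate computation.

We observe instead that the graph itself reduces to a surgery on a two-component link that does not depend on $n$. Write $T_k$ for the closure of the two-strand braid $\sigma^k$, and $S^3_{r,s}(L)$ for the $(r,s)$-surgery on a link $L$. Then
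\begin{equation}
\label{key}
\partial W(n)\;\cong\;S^3_{2-\frac1n,\;2+\frac1n}(T_3\#T_{-4}).
\end{equation}
Smoothing one crossing gives the square knot $T_3\#T_{-3}$, and two handle slides that work for any link finish the argument. There is no auxiliary curve to find, no induction, and no knot to recognize from a diagram. The only determinant is $2\times2$.

The link in \eqref{key} is also one band move away from the unknot. So the same proof gives a stronger conclusion.

\begin{theorem}
\label{mazur}
For every $n\geq1$, the homology sphere $\partial W(n)$ bounds a Mazur manifold.
\end{theorem}

For $n=1$ this is due to Kirby; see the introduction of \cite{AS22}. For $n\geq2$, contractible fillings come from Zaidenberg's surfaces \cite{Zai93, AS22}, but fillings with a single $1$-handle appear to be new.

Surgery coefficients of the form $k\pm\frac1n$ are familiar from surgery along an annulus. This idea goes back to Gordon \cite{Gor75} and appears in Osoinach's annulus twist \cite{Oso06}. The construction closest to ours is Park's annulus modification \cite[Section~2]{Par15}, which produces homology balls from annuli in $B^4$. Lemma~\ref{slide} is a Kirby calculus version of that idea, arranged so that the handles can be counted. Our contribution is the description \eqref{key} and its use.

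\subsection*{Organization}
Section~\ref{prelim} recalls the surgery moves and proves three elementary lemmas. Section~\ref{proofs} establishes \eqref{key} and deduces both theorems.

\section{Plumbings, Band Moves, and Homology Balls}
\label{prelim}

\subsection{Plumbings}
The boundary of the plumbing along a weighted tree is surgery on a link with one unknot for each vertex, framed by its weight. Adjacent vertices give meridians of one another. We use the same letter for a vertex and its knot, and we write $r_K$ for the surgery coefficient of a component $K$.

Besides handle slides, we need two standard moves that preserve the oriented $3$-manifold \cite[Section~5.3]{GS99}.
\begin{itemize}
\item \emph{Slam-dunk.} If $r_K$ is an integer and the component $U$ is a small meridian of $K$, delete $U$ and replace $r_K$ by $r_K-1/r_U$.
\item \emph{Rolfsen twist.} If $U$ is unknotted and $t\in\mathbb Z$, put $t$ right-handed full twists in the strands through $U$. Add $t$ to $1/r_U$, and add $t\operatorname{lk}(K,U)^2$ to every other coefficient $r_K$.
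\end{itemize}
A component with coefficient $\infty$ is erased. Thus a $0$-framed meridian cancels the integrally framed component it encircles, and blowing down a $(-1)$-framed unknot is a twist with $t=1$.

\subsection{Band Moves}
All links are oriented and all band moves respect orientations. We orient $T_k$ as a closed braid. So $T_0$ is the two-component unlink, $T_{-1}$ is the unknot, $T_3$ is the right-handed trefoil, and $T_{-4}$ has linking number $-2$. The first lemma is well known; for $(p,q)=(3,-3)$ it is the usual ribbon move for the square knot.

\begin{lemma}
\label{band}
The links $T_{p+q}$ and $T_p\#T_q$ differ by one band move.
\end{lemma}

\begin{proof}
Draw the closure of $\sigma^p\sigma^q$ in an annulus, as two boxes joined by two inner arcs and two outer arcs. Connect the inner arcs by a flat band across the hole, as in Figure~\ref{fig:band}. After the band move, the inner strand of each box is closed up on itself, and only the outer arcs join the boxes. This is $T_p\#T_q$.
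\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85,font=\small]
\fill[gray!35] (-0.2,-0.8) rectangle (0.2,0.8);
\foreach \s in {0,7} {
\begin{scope}[xshift=\s cm]
\draw (-2.2,-0.35) rectangle (-1,0.35);
\draw (1,-0.35) rectangle (2.2,0.35);
\node at (-1.6,0) {$\sigma^p$};
\node at (1.6,0) {$\sigma^q$};
\draw[thick,rounded corners] (-1.9,0.35)--(-1.9,1.25)--(1.9,1.25)--(1.9,0.35);
\draw[thick,rounded corners] (-1.9,-0.35)--(-1.9,-1.25)--(1.9,-1.25)--(1.9,-0.35);
\end{scope}}
\draw[thick,rounded corners] (-1.3,0.35)--(-1.3,0.8)--(1.3,0.8)--(1.3,0.35);
\draw[thick,rounded corners] (-1.3,-0.35)--(-1.3,-0.8)--(1.3,-0.8)--(1.3,-0.35);
\draw[<->] (2.9,0)--(4.1,0);
\draw[thick,rounded corners] (5.7,0.35)--(5.7,0.8)--(6.8,0.8)--(6.8,-0.8)--(5.7,-0.8)--(5.7,-0.35);
\draw[thick,rounded corners] (8.3,0.35)--(8.3,0.8)--(7.2,0.8)--(7.2,-0.8)--(8.3,-0.8)--(8.3,-0.35);
\end{tikzpicture}
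\caption{The band move between $T_{p+q}$ and $T_p\#T_q$.}
\label{fig:band}
\end{figure}

\begin{lemma}
\label{slide}
Let $L=K_1\cup K_2$ be a link with linking number $\ell$, and let $n$ be a nonzero integer. Then
\[
M=S^3_{-\ell-\frac1n,\;-\ell+\frac1n}(L)
\]
is a homology sphere. If a band move turns $L$ into a knot $K$, then $M$ is an integral surgery on a knot in $S^3_0(K)$.
\end{lemma}

\begin{proof}
The group $H_1(M)$ is presented by $\left(\begin{smallmatrix}-n\ell-1&n\ell\\ n\ell&-n\ell+1\end{smallmatrix}\right)$, whose determinant is $-1$.

The band joins $K_1$ to $K_2$. In a ball around it, view $K_1$ and $K_2$ as two vertical lines and the band as a flat rung between them. Let $\Delta$ be a horizontal disk above the rung that meets each line once. Let $\mu_1,\mu_2\subset\Delta$ be small meridians of $K_1,K_2$. By two slam-dunks, $M$ is surgery on $K_1,K_2,\mu_1,\mu_2$ with framings $-\ell,-\ell,n,-n$.

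Slide $\mu_1$ over $\mu_2$ along a band in $\Delta$. The new curve has framing $n-n=0$, and it is isotopic to $\partial\Delta$ in $S^3\setminus L$. Hence $M$ is an integral surgery on a knot, namely $\mu_2$, in the manifold $N$ given by surgery on $K_1,K_2,\partial\Delta$ with framings $-\ell,-\ell,0$.

To identify $N$, slide $K_1$ over $K_2$ along the rung. The new curve is a copy of $K$ with framing $-\ell-\ell+2\ell=0$. It passes through $\Delta$ only in a U-turn, which we pull up and off $\Delta$. Now $\partial\Delta$ is a $0$-framed meridian of $K_2$, so these two components cancel. Therefore $N=S^3_0(K)$.
\end{proof}

\subsection{Homology Balls}
The last step is the usual handle count, which goes back to Mazur and is also used in \cite[Lemma~2.1]{Sav20}. We include its proof.

\begin{lemma}
\label{ball}
Suppose that $K$ bounds a ribbon disk with $k$ minima. If a homology sphere $M$ is an integral surgery on a knot in $S^3_0(K)$, then $M$ bounds a Po\'enaru type homology ball with one $0$-handle, $k$ $1$-handles and $k$ $2$-handles. For $k=1$, this ball is a Mazur manifold.
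\end{lemma}

\begin{proof}
The disk exterior has boundary $S^3_0(K)$. It has one $0$-handle, a $1$-handle for each of the $k$ minima, and a $2$-handle for each of the $k-1$ saddles \cite[Section~6.2]{GS99}. Attach the $2$-handle given by the surgery to obtain $V$ with $\partial V=M$.

Turned upside down, $V$ is built on $M$ from handles of index at least $2$. So $H_1(V)$ is a quotient of $H_1(M)=0$. The boundary map $\mathbb Z^k\to\mathbb Z^k$ from $2$-handles to $1$-handles is therefore onto, hence bijective, and $V$ is a homology ball. If $k=1$, then $\pi_1(V)$ is cyclic and so equals $H_1(V)=0$. In this case $V$ is contractible by the theorems of Hurewicz and Whitehead.
\end{proof}

\section{Proofs of Theorems}
\label{proofs}

\begin{proof}[Proof of Theorem~\ref{main} and Theorem~\ref{mazur}]
We first prove \eqref{key}, starting from the surgery diagram given by Figure~\ref{fig:graph}.

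\smallskip
\noindent\emph{The branches.} Slam-dunk the vertical chain into $b$, the leaf at $c$ into $c$, and the last three vertices on the right into $d$. This gives
\begin{equation}
\label{coeff}
r_b=-3+\frac{n-1}{n}=-2-\frac1n,\qquad r_c=-\frac12,\qquad r_d=-\frac{4n+1}{3n+1}.
\end{equation}

\noindent\emph{The summand $T_{-4}$.} Twist along $d$ with $t=1$. Only one strand passes through $d$, so the link is unchanged, while $r_c=\frac12$ and $r_d=4+\frac1n$. The knots $b$ and $d$ are meridians of $c$, so they form the trivial closed two-strand braid with axis $c$. Twisting along $c$ with $t=-2$ erases $c$ and turns $b\cup d$ into $T_{-4}$, with
\[
r_b=-4-\frac1n,\qquad r_d=2+\frac1n.
\]

\noindent\emph{The summand $T_3$.} The components $a,x,y$ lie in a ball that meets $b$ in an unknotted arc and misses $d$. They form the standard resolution graph of a cusp, and blowing them down ties a right-handed trefoil in $b$ and adds $6$ to $r_b$. In detail:
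\begin{itemize}
\item Blowing down $a$ turns its meridians $b,x,y$ into three Hopf fibers. Thus $b\cup y$ is the closure of $\sigma^2$ with axis $x$, and $r_x=-1$, $r_y=-2$.
\item Blowing down $x$ turns $b\cup y$ into $T_4$. Thus $b$ is the closure of $\sigma$ with axis $y$, and $r_y=-1$.
\item Blowing down $y$ turns $b$ into the closure of $\sigma^3$.
\end{itemize}
These moves add $1$, $1$ and $4$ to $r_b$. We are left with $L=b\cup d=T_3\#T_{-4}$ and the coefficients $2-\frac1n$ and $2+\frac1n$. This proves \eqref{key}.

\smallskip
Since $L$ has linking number $-2$, Lemma~\ref{slide} shows that $\partial W(n)$ is a homology sphere. It also shows that $\partial W(n)$ is an integral surgery on a knot in $S^3_0(K)$ for every knot $K$ obtained from $L$ by a band move. We make two choices of $K$.

The oriented smoothing of one crossing of $T_{-4}$ is a band move from $L$ to the square knot $K=T_3\#T_{-3}$. By Lemma~\ref{band}, this knot is obtained from the unlink $T_0$ by one band, so it bounds a ribbon disk with two minima. Lemma~\ref{ball} with $k=2$ gives Theorem~\ref{main}.

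Lemma~\ref{band} also provides a band move from $L$ to the unknot $K=T_{-1}$. Lemma~\ref{ball} with $k=1$ gives Theorem~\ref{mazur}.
\end{proof}

\begin{remark}
\label{rem:Y}
The companion family $Y(n)$ of \cite{AS22} needs no further work. Its graph is obtained from Figure~\ref{fig:graph} by giving $b$ the weight $-2$, replacing the chain at $b$ by a leaf of weight $-n-1$, and replacing the chain at $c$ by $(-2,-2,-3)$ followed by $n-1$ vertices of weight $-2$. The slam-dunks now give
\[
r_b=-2+\frac1{n+1},\qquad r_c=-\frac12,\qquad r_d=-\frac{4n+3}{3n+2}.
\]
This is \eqref{coeff} with $-n-1$ in place of $n$, and the rest of the proof is valid for every nonzero integer. Hence both theorems hold for $\partial Y(n)$. Po\'enaru type fillings of these spheres were found in \cite{AS22}.
\end{remark}

\begin{remark}
\label{rem:graph}
We record how the weights follow from \cite[Section~2.4]{AS22}, where $W(n)$ and $Y(n)$ are identified with dual graphs of Zaidenberg surfaces. In $\mathbb{CP}^1\times\mathbb{CP}^1$, with affine coordinates $(z,w)$, take the curve $b=\{w^2=z^3\}$ and the lines $l=\{z=1\}$, $\{z=\infty\}$ and $\{w=\infty\}$. Resolve the two cusps of $b$ and contract the proper transform of $\{z=\infty\}$. Then $b$ has weight $12-6-6=0$ and meets two $(-1)$-curves $a$ and $c$. The vertex $a$ has leaves of weights $-2$ and $-3$. The vertex $c$ has a leaf of weight $-2$ and a chain $(-2,-2,0)$ ending in $l$, and $l$ meets $b$ twice.

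The two edges between $b$ and $l$ are then cut with the data $(1,1)$ and $(n,n+1)$. The first cut lowers both weights by $1$. The second is read from the negative continued fractions
\[
\frac{2n+1}{n+1}=[2,n+1],\qquad \frac{2n+1}{n}=[3,\underbrace{2,\dots,2}_{n-1}].
\]
It lowers the weight of $l$ by $1$ and gives it a leaf of weight $-n-1$. It lowers the weight of $b$ by $2$ and gives it a chain of $n-1$ vertices of weight $-2$. The result is Figure~\ref{fig:graph}. Reversing the pair $(n,n+1)$ exchanges the roles of $b$ and $l$ and gives the graph of Remark~\ref{rem:Y}, so our proof covers both orders.
\end{remark}

\begin{thebibliography}{Ram71}

\bibitem[A\c{S}22]{AS22}
R.~Aguilar Aguilar and O.~\c{S}avk, \emph{On homology planes and contractible $4$-manifolds}, arXiv:2210.11739.

\bibitem[AK79]{AK79}
S.~Akbulut and R.~Kirby, \emph{Mazur manifolds}, Michigan Math. J. \textbf{26} (1979), 259--284.

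\bibitem[AL18]{AL18}
S.~Akbulut and K.~Larson, \emph{Brieskorn spheres bounding rational balls}, Proc. Amer. Math. Soc. \textbf{146} (2018), 1817--1824.

\bibitem[CH81]{CH81}
A.~Casson and J.~Harer, \emph{Some homology lens spaces which bound rational homology balls}, Pacific J. Math. \textbf{96} (1981), 23--36.

\bibitem[Fre82]{Fre82}
M.~Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. \textbf{17} (1982), 357--453.

\bibitem[GS99]{GS99}
R.~Gompf and A.~Stipsicz, \emph{$4$-manifolds and Kirby calculus}, Graduate Studies in Mathematics, vol.~20, Amer. Math. Soc., 1999.

\bibitem[Gor75]{Gor75}
C.~McA.~Gordon, \emph{Knots, homology spheres, and contractible $4$-manifolds}, Topology \textbf{14} (1975), 151--172.

\bibitem[Kir78]{Kir78}
R.~Kirby, \emph{Problems in low dimensional manifold theory}, Proc. Sympos. Pure Math., vol.~32, part~2, Amer. Math. Soc., 1978, 273--312.

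\bibitem[Maz61]{Maz61}
B.~Mazur, \emph{A note on some contractible $4$-manifolds}, Ann. of Math. \textbf{73} (1961), 221--228.

\bibitem[Oso06]{Oso06}
J.~Osoinach, \emph{Manifolds obtained by surgery on an infinite number of knots in $S^3$}, Topology \textbf{45} (2006), 725--733.

\bibitem[Par15]{Par15}
J.~Park, \emph{A construction of slice knots via annulus modifications}, arXiv:1512.00401.

\bibitem[Po\'e60]{Poe60}
V.~Po\'enaru, \emph{Les d\'ecompositions de l'hypercube en produit topologique}, Bull. Soc. Math. France \textbf{88} (1960), 113--129.

\bibitem[Ram71]{Ram71}
C.~P.~Ramanujam, \emph{A topological characterisation of the affine plane as an algebraic variety}, Ann. of Math. \textbf{94} (1971), 69--88.

\bibitem[\c{S}av20]{Sav20}
O.~\c{S}avk, \emph{Classical and new plumbed homology spheres bounding contractible manifolds and homology balls}, arXiv:2012.12587.

\bibitem[Zai93]{Zai93}
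M.~Zaidenberg, \emph{An analytic cancellation theorem and exotic algebraic structures on $\mathbb C^n$, $n\geq3$}, Ast\'erisque \textbf{217} (1993), 251--282.

\end{thebibliography}

\end{document}
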